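# A six-cell proof of the higher associativity of Moore spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Bhattacharya's theorem on $\mathbb A_n$-structures on Moore spectra. We assign weights $0,1,2$ to the cells of a six-cell model of the Moore spectrum and run Stasheff's induction, requiring every higher multiplication to lower weight by one. This produces $\mathbb A_\infty$-structures on $\mathbb S/p^i$ for $p$ odd and $i\ge2$, and on $\mathbb S/2^i$ for $i\ge4$. Their existence was first proved by Burklund. The proof uses no Thom spectra, spectral sequences or synthetic spectra.

## 1. Introduction

Let $\mathbb S/m$ be the cofiber of the degree $m$ map on the sphere spectrum $\mathbb S$. For a prime $p$, put
$$o_p(n)=\#\{k\le 2n-3 : k\text{ is odd and }\pi_k\mathbb S\text{ has nonzero }p\text{-torsion}\}.$$

**Main Theorem** (Bhattacharya [Bh]). *Let $n>1$. For odd $p$, the spectrum $\mathbb S/p^i$ admits an $\mathbb A_n$-structure if $i>o_p(n)$. The spectrum $\mathbb S/2^i$ admits an $\mathbb A_n$-structure if $i>o_2(n)+1$.*

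### Previous work

Bhattacharya realizes $\mathbb S/p^i$ as a Thom spectrum over the $p$-complete sphere. He then uses Lewis's theorem on multiplicative Thom spectra, truncated bar constructions, Boardman–Vogt rectification, and an Atiyah–Hirzebruch spectral sequence for the spectrum of units. Bhattacharya and Kitchloo improved the odd-primary range to $n<p^i$ using the stable Adams conjecture; see [BK] and its erratum.

The strongest known result is Burklund's [Bu]. He proves that $\mathbb S/p^i$ is an $\mathbb E_r$-algebra for $p$ odd and $i\ge r+1$, and that $\mathbb S/2^i$ is an $\mathbb E_r$-algebra for $i\ge\frac32(r+1)$. The case $r=1$, together with the classical $\mathbb A_{p-1}$-structure on $\mathbb S/p$, implies the Main Theorem. His proof runs obstruction theory in a monoidal deformation of the category of spectra. At odd primes it uses the derived $\infty$-categories of Patchkoria and Pstrągowski [PP]. At $2$ it uses $\mathbb F_2$-synthetic spectra and Adams's vanishing line.

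The case $\mathbb S/4$ lies outside both theorems. Willumsgaard [W] recently showed that it admits an $\mathbb A_5$-structure.

### What is new

We give a direct cellular proof of the following statement.

**Theorem A.** *Let $a,b$ be positive integers with $a\mid b$ and $b\not\equiv2\pmod4$. Then $\mathbb S/ab^2$ admits an $\mathbb A_\infty$-structure.*

The statement follows from Burklund's work, and the new contribution is the proof. It treats all primes at once. Its only inputs are the definition of an $\mathbb A_n$-structure, basic properties of cell spectra, and $\pi_1\mathbb S=\mathbb Z/2$. Theorem A covers the Main Theorem except for two classical cases, which we also prove.

Here is the argument in outline. We give the unit weight $2$ and require every multiplication $\mu_n$, $n\ge2$, to lower weight by $1$. The part of $\mu_n$ prescribed by the earlier multiplications either composes two of them or deletes a unit. In both cases it lowers weight by $2$. This spare unit of weight is enough to extend it to all of $\mu_n$.

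The idea of killing the obstructions with an Adams-type filtration is Burklund's. Lemmas 2 and 3 below are a finite substitute for his deformed category and the vanishing theorem in it. We do not recover his $\mathbb E_r$-structures for $r\ge2$ or his $\mathbb A_\infty$-structure on $\mathbb S/8$. The Main Theorem needs neither.

Section 2 is classical background. The new argument is Section 3, and Section 4 deduces the Main Theorem.

## 2. Background

### Conventions

As in [Bh], we work with the $\mathbb S$-modules of [EKMM], and a spectrum *admits* a structure if some weakly equivalent $\mathbb S$-module carries it.

A *complex* is either a finite cell module, or $\mathbb S$ with finitely many cells attached. In the second case we count $\mathbb S$ as a cell. Smash products of complexes have the product cells. Homotopy classes of maps from a cell module to any $\mathbb S$-module are the morphisms in the stable homotopy category [EKMM, Chapter III].

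We use the following standard fact.

**Compression.** *Let $g\colon(X,Y)\to(B,B')$ be a map of pairs of complexes, with $X$ a cell module. If the induced map $X/Y\to B/B'$ is nullhomotopic, then $g$ is homotopic rel $Y$ to a map into $B'$.*

Indeed, a nullhomotopy lifts $g$ to the homotopy fiber $F$ of $B\to B/B'$. On $Y$ the lift is the composite $Y\to B'\to F$. By stability, $B'\to F$ is a weak equivalence, so the lift deforms rel $Y$ into $B'$. Now project to $B$.

### Stasheff's obstruction

The associahedron $K_n$, $n\ge2$, is an $(n-2)$-disk [St]. Its boundary is a union of facets $K_r\times K_s$, one for each $r,s\ge2$ with $r+s=n+1$ and each $1\le j\le r$. There are degeneracy maps $s_j\colon K_n\to K_{n-1}$ for $1\le j\le n$, where $K_1$ is a point.

An *$\mathbb A_N$-structure* on $M$ with unit $\mathbb S\to M$ consists of maps
$$\mu_n\colon (K_n)_+\wedge M^{\wedge n}\to M\qquad(1\le n\le N),$$
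with $\mu_1=\mathrm{id}$, such that for $n\ge2$:

1. On the $j$th facet $K_r\times K_s$, the map $\mu_n$ is $\mu_r$ with $\mu_s$ substituted in its $j$th input.
2. When the $j$th input is restricted to $\mathbb S$, the map $\mu_n$ deletes that input and applies $\mu_{n-1}\circ(s_j\wedge\mathrm{id})$.

An $\mathbb A_\infty$-structure has such a map $\mu_n$ for every $n$.

Let $I$ be a finite cell module, let $v\colon I\to\mathbb S$ be a map, and put $M=\mathbb S\cup_v CI$. We recall the usual obstruction to constructing $\mu_n$ (compare [R], [An]).

Given $\mu_1,\dots,\mu_{n-1}$, conditions (1) and (2) prescribe $\mu_n$ on a subcomplex
$$L_n\subset (K_n)_+\wedge M^{\wedge n}.$$
This is the union of the part over $\partial K_n$ and the parts where some input is $\mathbb S$. The prescriptions agree on overlaps, by the face and degeneracy identities and by (1) and (2) in lower arities. They therefore define a map $f_n\colon L_n\to M$.

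The rest of $(K_n)_+\wedge M^{\wedge n}$ is obtained by attaching
$$(K_n)_+\wedge (CI)^{\wedge n}\;\cong\;\big((K_n)_+\wedge[0,1]^{\wedge n}\big)\wedge I^{\wedge n}\;\cong\; D^{2n-2}\wedge I^{\wedge n}$$
to $L_n$ along $S^{2n-3}\wedge I^{\wedge n}$. So **a choice of $\mu_n$ is exactly a nullhomotopy of the composite**
$$\theta_n\colon\ \Sigma^{2n-3}I^{\wedge n}\longrightarrow L_n\xrightarrow{\,f_n\,}M .$$
For the two-cell model of $\mathbb S/m$, in which $I$ is a $0$-sphere, this obstruction lies in $\pi_{2n-3}(\mathbb S/m)$.

The next lemma is classical [AT]. We include a proof.

**Lemma 1.** *Let $b$ be a positive integer with $b\not\equiv2\pmod 4$. Then $\mathbb S/b$ admits an $\mathbb A_2$-structure, and $b\cdot\mathrm{id}_{\mathbb S/d}=0$ for every positive divisor $d$ of $b$.*

*Proof.* We have $\pi_1(\mathbb S/m)=(\pi_1\mathbb S)/m$, which is $0$ for odd $m$ and $\mathbb Z/2$ for even $m$. Write $\theta_2(m)$ for the obstruction in this group. It vanishes if $m$ is odd.

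If $4\mid b$, consider the map $\mathbb S/b\to\mathbb S/2$ that is the identity on $\mathbb S$ and the cone on a degree $b/2$ map on the top cell. It is an isomorphism on $\pi_1$. By construction of $\theta_2$, it sends $\theta_2(b)$ to $(b/2)^2\theta_2(2)=0$. This proves the first assertion.

If $d\not\equiv2\pmod4$, then $\mathbb S/d$ has a unital multiplication. So $d\cdot\mathrm{id}$ is multiplication by $d\cdot1=0\in\pi_0(\mathbb S/d)$, and it vanishes. If $d\equiv2\pmod4$, then $2d\mid b$. In this case the exact sequence
$$\pi_1(\mathbb S/d)\to[\mathbb S/d,\mathbb S/d]\to\pi_0(\mathbb S/d)$$
shows that $2d\cdot\mathrm{id}=0$. ∎

## 3. Proof of Theorem A

### Weights

A *weighting* of a complex $X$ assigns a nonnegative integer to each cell, so that the cells of weight $\le w$ form a subcomplex $X_w$. Thus $X_w=*$ for $w<0$.

Weights add in smash products. Spaces, such as $K_n$ and the coordinates of cones, suspensions and homotopies, have weight $0$.

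A map or homotopy from $X$ to $Y$ *lowers weight by $r$* if it carries $X_w$ into $Y_{w-r}$ for every $w$. It is *filtered* if this holds with $r=0$. These amounts add under composition and under smash products of maps.

### The model

Let $T$ be the $(-1)$-sphere, taken as a cell module. Take five copies of $T$, labeled $c_0,c_1,c_2,e_0,e_1$, each with weight equal to its subscript. Choose a filtered map
$$\varphi\colon Tc_0\vee Tc_1\vee Tc_2\to Te_0\vee Te_1,\qquad c_0\mapsto be_0,\quad c_1\mapsto e_0+be_1,\quad c_2\mapsto e_1 .$$
Let $I$ be its mapping cone, with the induced weighting. Then $I/I_1=\Sigma Tc_2$ is a $0$-sphere. Define
$$v\colon I\to I/I_1\xrightarrow{\ a\ }\mathbb S,\qquad M=\mathbb S\cup_vCI .$$

The cellular boundary map of $I$ is onto, and its kernel is generated by $c_0-bc_1+b^2c_2$. So $I$ is equivalent to a $0$-sphere and $v$ has degree $ab^2$. Hence $M\simeq\mathbb S/ab^2$.

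Give the unit $\mathbb S\subset M$ weight $2$, and give the cone on each cell of $I$ the weight of that cell. This is a weighting of $M$ because $v$ is trivial on $I_1$. We have $M_2=M$ and
$$M_0\simeq\mathbb S/b,\qquad M_1/M_0\simeq\mathbb S/b,\qquad M_2/M_1\simeq\mathbb S/a. \tag{$*$}$$

In the next two lemmas, $X=\Sigma^kI^{\wedge n}$ with $k\ge0$ and $n\ge1$.

**Lemma 2.** *Let $E$ be $\mathbb S/a$ or $\mathbb S/b$, and let $w\ge0$. The collapse map $q\colon X/X_w\to X/X_{w+1}$ induces zero on $[-,E]$.*

*Proof.* The Spanier–Whitehead dual of $E$ is $\Sigma^{-1}E$, so $[Y,E]\cong[E\wedge Y,\Sigma\mathbb S]$ naturally in $Y$. It therefore suffices to show that $E\wedge q$ is null. Take $E$ to be a cell module with all cells of weight $0$.

Replace $b$ by $0$ in the definition of $\varphi$. This gives the map $\varphi'$ that is trivial on $Tc_0$ and identifies $Tc_1$ with $Te_0$ and $Tc_2$ with $Te_1$. Let $I'$ be its mapping cone.

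By Lemma 1, $b\cdot\mathrm{id}_E=0$, so $E\wedge\varphi$ and $E\wedge\varphi'$ are homotopic. Choose the homotopy on $E\wedge Tc_0$ to stay in $E\wedge Te_0$. The homotopy is then filtered.

The usual equivalence between mapping cones of homotopic maps now gives a filtered homotopy equivalence
$$E\wedge I\simeq E\wedge I'.$$
Its inverse and both homotopies are also filtered, because all are built from the chosen homotopy by reparametrizing the cone coordinate. Applying this equivalence to one smash factor at a time gives a filtered homotopy equivalence
$$E\wedge X\simeq E\wedge X',\qquad X'=\Sigma^k(I')^{\wedge n}.$$
So it suffices to show that $X'/X'_w\to X'/X'_{w+1}$ is null.

We have
$$I'=\Sigma T\vee CT\vee CT.$$
The sphere has weight $0$. In each cone, the interior has weight one more than the base, so contracting the cone raises weight by at most $1$.

Expanding the smash power, $X'$ is a wedge of one sphere of weight $0$ and summands $Z$ that each have one of these cones as a smash factor. The sphere is collapsed in $X'/X'_w$, since $w\ge0$. Contracting a single cone factor of $Z$ gives a contraction of $Z$ that carries $Z_w$ into $Z_{w+1}$. It induces a nullhomotopy of $Z/Z_w\to Z/Z_{w+1}$. ∎

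**Lemma 3.** *Every map $\theta\colon X\to M$ that lowers weight by $2$ has a nullhomotopy that lowers weight by $1$.*

*Proof.* We push $\theta$ down through $M=M_2\supset M_1\supset M_0\supset M_{-1}=*$. For $j=2,1,0$ in turn, suppose we have a map $g_j\colon X\to M_j$ that agrees with $\theta$ on $X_{j+1}$. We start with $g_2=\theta$.

Since $\theta$ lowers weight by $2$, we have $g_j(X_{j+1})\subset M_{j-1}$. So the map $X/X_j\to M_j/M_{j-1}$ induced by $g_j$ factors as
$$X/X_j\xrightarrow{\ q\ }X/X_{j+1}\longrightarrow M_j/M_{j-1}.$$
It is null by Lemma 2 and $(*)$. By compression, $g_j$ is homotopic within $M_j$, rel $X_j$, to a map $g_{j-1}\colon X\to M_{j-1}$. This map agrees with $\theta$ on $X_j$, so the process continues.

The homotopy from $g_j$ to $g_{j-1}$ lowers weight by $1$. For $w\le j$ it is constantly equal to $\theta$ on $X_w$. For $w>j$ it takes values in $M_j\subset M_{w-1}$.

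Concatenating the three homotopies gives the required homotopy from $\theta$ to $g_{-1}=*$. ∎

### The induction

We construct the maps $\mu_n$ on $M$ so that

> for every $n\ge2$, the map $\mu_n$ lowers weight by $1$.

Let $n\ge2$, and suppose that $\mu_1=\mathrm{id}$ and $\mu_2,\dots,\mu_{n-1}$ have been constructed. Then $f_n\colon L_n\to M$ lowers weight by $2$, as we check on the subcomplexes that cover $L_n$.

1. Over a facet $K_r\times K_s$, it composes $\mu_r$ and $\mu_s$ with $2\le r,s<n$. Each lowers weight by $1$.
2. Where an input is $\mathbb S$, it deletes that input, which lowers weight by $2$. It then applies $\mu_{n-1}\circ(s_j\wedge\mathrm{id})$, which is filtered.

Put $X=\Sigma^{2n-3}I^{\wedge n}$. The attaching map $X\to L_n$ is filtered, because $CI\to M$ is. Hence $\theta_n\colon X\to M$ lowers weight by $2$. By Lemma 3 it has a nullhomotopy $CX\to M$ that lowers weight by $1$. Together with $f_n$, this defines
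$$\mu_n\colon (K_n)_+\wedge M^{\wedge n}=L_n\cup CX\longrightarrow M .$$

Each cell outside $L_n$ is the cone on a cell of $X$ and has the same weight as that cell. So $\mu_n$ lowers weight by $1$. This completes the induction and proves Theorem A. ∎

## 4. Proof of the Main Theorem

Apply Theorem A with
$$b=p^{\lfloor i/2\rfloor},\qquad a=p^{\,i-2\lfloor i/2\rfloor}\in\{1,p\}.$$
Its hypotheses hold if $p$ is odd and $i\ge2$, or if $p=2$ and $i\ge4$. In these cases $\mathbb S/p^i$ admits an $\mathbb A_n$-structure for every $n$. Two cases remain.

**The case $p=2$, $i\le3$.** Since $\pi_1\mathbb S=\mathbb Z/2$ and $\pi_3\mathbb S=\mathbb Z/24$, we have $o_2(2)=1$ and $o_2(n)\ge2$ for $n\ge3$. The hypothesis $i>o_2(n)+1$ therefore forces $i=3$ and $n=2$. Lemma 1 gives an $\mathbb A_2$-structure on $\mathbb S/8$.

**The case $p$ odd, $i=1$.** By Serre [Se], the groups $\pi_k\mathbb S$ are finite for $k>0$, and their first $p$-torsion occurs in degree $2p-3$. The hypothesis says that $o_p(n)=0$, so $2n-3<2p-3$. For $2\le k\le n$, the outer terms of the exact sequence
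$$(\pi_{2k-3}\mathbb S)/p\longrightarrow\pi_{2k-3}(\mathbb S/p)\longrightarrow\{x\in\pi_{2k-4}\mathbb S:px=0\}$$
are therefore zero. So the obstructions $\theta_2,\dots,\theta_n$ for the two-cell model of $\mathbb S/p$ vanish in turn, and $\mathbb S/p$ admits an $\mathbb A_n$-structure. ∎
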